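\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\rr{\mathbb R}
\def\cO{\mathcal O}
\def\cE{\mathcal E}
\def\ft{\mathfrak t}
\def\fc{\mathfrak c}
\def\ez{\varepsilon}

\begin{document}

\title{\Large\bf Existence of bi-hyperbolic motions with prescribed asymptotic velocities in the equal-mass $N$-body problem via a transient binary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{13.5cm}\small
\noindent{\bf Abstract.}
Maderna--Venturelli proved that a Newtonian $N$-body motion in $\rr^d$, $d\ge2$, can be given any initial configuration and any collision-free asymptotic velocity. The scattering problem asks whether the asymptotic velocities can instead be prescribed both in the past and in the future. For $N\ge3$, it was known that a generic incoming velocity scatters to some open set of outgoing ones.

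\quad We show that for many equal masses nearly all outcomes occur. In every dimension $d\ge2$, all pairs of points of the energy sphere, except for a proportion $\exp(-cN^{1/10})$, are the exact incoming and outgoing velocities of infinitely many collision-free solutions.

\quad The central idea is to bind two of the bodies into a fast, tight binary. The binary meets the other bodies one at a time, gives each its prescribed change of velocity, and is finally broken up.
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

We consider $N$ bodies of unit mass in $\rr^d$, $d\ge2$, moving according to
\begin{equation}\label{newton}
\ddot{\mathbf x}_i=\sum_{j\ne i}\frac{\mathbf x_j-\mathbf x_i}{|\mathbf x_j-\mathbf x_i|^3},\qquad 1\le i\le N.
\end{equation}
Let $\Omega\subset\rr^{dN}$ be the set of $a=(a_1,\dots,a_N)$ with pairwise distinct entries. In the terminology of Chazy \cite{c22}, a solution is \emph{hyperbolic} if $\dot{\mathbf x}(t)$ tends to a point of $\Omega$ as $t\to+\infty$. The basic existence theorem, valid for all masses, is due to Maderna--Venturelli \cite{mv20}.

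\begin{thm}
For every $\mathbf x_0\in\rr^{dN}$ and $a\in\Omega$, some hyperbolic motion starts at $\mathbf x_0$ and has asymptotic velocity $a$.
\end{thm}

Liu--Yan--Zhou \cite{lyz} found a geometric proof which covers many other potentials, and Polimeni--Terracini \cite{pt24} treated all three types of expansive motions. These works minimize the action on a half-line.

The corresponding problem on the whole line is much less understood. A \emph{bi-hyperbolic motion from $a^-$ to $a^+$}, where $a^\pm\in\Omega$, is a collision-free solution on $\rr$ with $\dot{\mathbf x}(t)\to a^\pm$ as $t\to\pm\infty$. Conservation of momentum and energy requires
\begin{equation}\label{cons}
\sum_i a_i^-=\sum_i a_i^+,\qquad \sum_i|a_i^-|^2=\sum_i|a_i^+|^2 .
\end{equation}
So we fix $H>0$ and take $a^\pm$ in the energy sphere
$$\mathbb S_N:=\Big\{a\in\rr^{dN}:\ \sum_ia_i=0,\ \sum_i|a_i|^2=2H\Big\},$$
equipped with its uniform probability measure. The question of which pairs $(a^-,a^+)$ occur is raised in \cite[Section 6]{mv20}, and is called the main problem of hyperbolic scattering in \cite{dmmy}. The fourth of Montgomery's open questions \cite{mo24} asks whether the \emph{beam} of all solutions with a given $a^-$ has dense image in the sphere. For $N=2$ the answer is yes. For general $N$ and arbitrary masses, Duignan--Moeckel--Montgomery--Yu \cite{dmmy} proved the following by perturbing free motion.

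\begin{thm}\label{old}
For generic $a^-$, the image of the beam has nonempty interior in the energy sphere.
\end{thm}

Global results are known for related models. Moeckel \cite{m26} treated the isosceles three-body problem with regularized collisions. Yu \cite{y22} and Chen--Yu \cite{cy26} treated restricted problems. Lie--Yu \cite{ly26} solved the planar problem for strong forces, and describe the Newtonian case as largely open.

In this paper we prove that, for large $N$, the open set of Theorem \ref{old} can be replaced by nearly the whole sphere. Solutions are counted modulo translations of space and time.

\begin{thm}\label{mthm}
For every $d\ge2$ there are $c>0$ and $N_0$ with the following property. If $N\ge N_0$, then outside a subset of $\mathbb S_N\times\mathbb S_N$ of measure at most $\exp(-cN^{1/10})$, every pair $(a^-,a^+)$ is joined by infinitely many bi-hyperbolic motions of \eqref{newton}.
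\end{thm}

Fubini's theorem and Markov's inequality give the following asymptotic answer to Montgomery's question.

\begin{cor}
Let $N\ge N_0$ and $\epsilon_N=\exp(-\frac c2N^{1/10})$. For all $a^-$ outside a set of measure $\epsilon_N$, the image of the beam has measure at least $1-\epsilon_N$ in $\mathbb S_N$.
\end{cor}

Theorem \ref{mthm} comes from a deterministic statement. Given data $(a^-,a^+)$ and a labelling of the bodies, put
\begin{equation}\label{VE}
V_j:=\frac{a_1^-+a_2^-}2+\sum_{i=3}^j\frac{a_i^--a_i^+}2,\qquad
\cE_j:=\frac{|a_1^-|^2+|a_2^-|^2}2+\sum_{i=3}^j\frac{|a_i^-|^2-|a_i^+|^2}2 .
\end{equation}
We say that the data are \emph{in general position} if, for every labelling, no triple $(u,u',V_j)$ or $(u,V_j,V_k)$ is collinear. Here $u,u'$ are two different entries of the list $a_1^\pm,\dots,a_N^\pm$, and $3\le j,k<N$ with $j\neq k$. This excludes only a null set; see the Appendix. We call $(a_i^-,a_i^+)\in\rr^{2d}$ the \emph{type} of body $i$.

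\begin{thm}\label{dthm}
Let $\mu$ be a Borel probability measure on $\rr^{2d}$ with full support. There are $N_0$ and a finite family $\mathcal B$ of open balls in $\rr^{2d}$ with the following property. Let $N\ge N_0$, let $(a^-,a^+)$ be in general position and satisfy \eqref{cons}, and assume that
\begin{equation}\label{hyp}
\max_i|a_i^\pm|\le N^{1/20},\qquad \#\{i:(a_i^-,a_i^+)\in\mathsf B\}\ge\tfrac12\mu(\mathsf B)N\quad\text{for all }\mathsf B\in\mathcal B .
\end{equation}
Then there are infinitely many bi-hyperbolic motions from $a^-$ to $a^+$.
\end{thm}

The second condition in \eqref{hyp} holds for large $N$ whenever the empirical measures of the types converge weakly to $\mu$. The incoming and outgoing velocity distributions may therefore be different, and may be coupled in any way that has full support.

The proof is not variational. The picture of free clusters which store and release energy at collisions is suggested by F\'ejoz--Knauf--Montgomery \cite{fkm17}, and its quantum counterpart appears in Vasy \cite{v01}. The impulse approximation for fast flybys of a binary is classical in stellar dynamics; see Heggie \cite{h75}. Our use of the Brouwer degree is in the spirit of the covering relations of \cite{zg04}. Apart from standard facts on ordinary differential equations and degree, the construction uses only the Steinitz lemma, recalled in Section 6.

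\begin{rem}\rm
The masses are equal throughout, and we do not compute $N_0$. Our results do not decide whether the image of a beam is dense for a fixed $N\ge3$.
\end{rem}

\section{Sketch of the proof of Theorem \ref{dthm}}

We first fix some notation. Write points of $\rr^d$ as $(x,y,z)\in\rr\times\rr\times\rr^{d-2}$. Let $e=(1,0,0)$ and $n=(0,1,0)$, and let $P$ be the orthogonal projection onto $n^\perp$. When $d=2$, all statements about $z$-components are void.

Bodies $1$ and $2$ are called \emph{the pair}, and the others \emph{visitors}. For the pair and a single visitor, let $q=\mathbf x_2-\mathbf x_1$, and let $X$ be the position of the visitor relative to the centre of mass of the pair. With $f(Y)=Y/|Y|^3$,
\begin{equation}\label{3b}
\ddot q=-2f(q)+F,\quad F:=f(X-\tfrac q2)-f(X+\tfrac q2),\qquad \ddot X=-\tfrac32\big[f(X-\tfrac q2)+f(X+\tfrac q2)\big].
\end{equation}
The internal energy of the pair is $h=\frac14|\dot q|^2-1/|q|$. Superscripts $\pm$ denote limits as $t\to\pm\infty$, and $w^\pm:=\dot X^\pm$. If the visitor escapes in both directions of time, then
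\begin{equation}\label{en}
h^-+\tfrac13|w^-|^2=h^++\tfrac13|w^+|^2 .
\end{equation}

Call an ellipse of $\ddot q=-2f(q)$ \emph{planar} if it is nondegenerate, lies in $\{z=0\}$ and is traversed counterclockwise. Let $\cO$ be a small neighbourhood of the planar orbits in the space of all Kepler orbits. The plane of an orbit in $\cO$ has an orthonormal basis $e_\alpha=(\sqrt{1-|\alpha|^2},0,\alpha)$, $e'$, with $e'\cdot n>0$. Write the eccentricity vector as $\sqrt{1-p^2}\cos\psi\,e_\alpha+p\,e'$ with $0<\psi<\pi$, and set
$$\xi=(\psi,p),\qquad \ell=x\dot y-\dot xy,\qquad J=x\dot z-\dot xz\in\rr^{d-2},\qquad\text{where }q=(x,y,z).$$
Then $I=(h,\xi,\alpha,J)$ are coordinates on $\cO$. We call $(\xi,\alpha,J)$ the \emph{shape} of the orbit. Rotating the planar orbit $(h,\xi,0,0)$ about $n$ gives the orbits $(h,\xi,\alpha,0)$. Together with a phase $\varphi\in\rr/2\pi\mathbb Z$, the orbit $I$ describes the state of the pair, and
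\begin{equation}\label{gauss}
\dot I=\mathfrak a(I,\varphi)F,\qquad \dot\varphi=\omega(I)+\mathfrak b(I,\varphi)F
\end{equation}
with smooth coefficients.

Multiplying lengths by $s^2$ and times by $s^3$ preserves Newton's equations. It divides velocities by $s$ and energies by $s^2$, multiplies $J$ by $s$, and leaves $\xi$ and $\alpha$ unchanged. We call this \emph{passing to units of scale $s$}.

A continuous system with as many equations as unknowns is \emph{stably solvable} if it has a compact isolated set of zeros with nonzero Brouwer degree. Every uniformly close system then has a zero nearby. Stable solvability is not affected by a local diffeomorphism of the target fixing $0$. Nor is it affected by eliminating an unknown which one of the equations determines as a continuous function of the others.

\begin{proof}[Sketch of the proof of Theorem \ref{dthm}]
{\bf Step 1.} The visitors $3,\dots,N$ meet the pair in this order. The first one binds the pair and the last one breaks it up. After meeting visitor $j$, the pair must have centre-of-mass velocity $V_j$ and internal energy $\cE_j-|V_j|^2$. We show in Section 7 that it suffices to find a stably solvable chain of three-body encounters with the required velocities and matching Kepler orbits.

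{\bf Step 2.} A visitor flying fast between the two bodies can be given any sufficiently small change of velocity (Section 3). The prescribed changes are not small, but they become small in the units of a pair which is fast and tight enough. We order the visitors so that the first $O(N^{2/3})$ of them raise the scale of the pair to about $N^{1/3}$, and the last $O(N^{2/3})$ lower it again (Section 6).

{\bf Step 3.} Each flyby changes the shape of the pair. The capture leaves $d-1$ free parameters and the release imposes $d-1$ conditions (Section 5), and these must be matched across all $N-4$ flybys. Each flyby can take place at either of two phases. A suitable periodic choice makes the evolution of $\xi$ hyperbolic (Section 4).

{\bf Step 4.} If $d\ge3$, the variables $(\alpha,J)$ are neutral, because of the symmetry about $n$. The order of the visitors is also arranged to exert a small mean torque, which makes these variables weakly hyperbolic. The matching problem is then a small perturbation of a linear problem whose inverse is bounded uniformly in $N$ (Section 8).
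\end{proof}

\section{Fast flybys of a binary}

On a planar orbit we have $|Pq|=|x|$ and
$$\frac{d^2}{dt^2}\log|x|=-\frac2{|q|^3}-\frac{\dot x^2}{x^2}<0 .$$
Hence, for $\sigma=\pm1$, the function $\log|Pq|$ has exactly one critical point with $\sigma x>0$, and it is nondegenerate. This critical point persists on nearby orbits. Let $Y_\sigma(I)$ be the first-order change of $I$ produced by the velocity change $\delta\dot q=-8Pq/|Pq|^2$ at that point. The vector field $Y_\sigma$ is smooth and preserves $h$.

\begin{lem}\label{fly}
Let $\mathcal K$ be a compact set of planar orbits and let $\sigma=\pm1$. There is a compact neighbourhood $\mathcal K'$ of $\mathcal K$ in $\cO$ such that the following holds for all small $\eta>0$. For every $(I^-,w^-,w^+)$ near $\mathcal K'\times\{n/\eta\}\times\{n/\eta\}$, there is a collision-free solution of \eqref{3b} with these asymptotic data. Its state at $t=0$ and its final orbit $I^+=S_\sigma(I^-,w^-,w^+)$ are $C^1$ functions of the data. The construction commutes with the orthogonal maps which fix $n$ and either fix $e$ or are close to the identity. Moreover,
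\begin{equation}\label{euler}
S_\sigma(\,\cdot\,,n/\eta,n/\eta)=\mathrm{Id}+\eta Y_\sigma+o(\eta)\quad\text{in }C^1(\mathcal K')\text{ as }\eta\to0 .
\end{equation}
\end{lem}

\begin{proof}
Put $t=\eta\tau$, $X=\tau n+Y$ and $\dot X=n/\eta+\eta\zeta$. With primes denoting $\tau$-derivatives, \eqref{3b} and \eqref{gauss} become
\begin{equation}\label{str}
I'=\eta\,\mathfrak aF,\qquad\varphi'=\eta(\omega+\mathfrak bF),\qquad Y'=\eta^2\zeta,\qquad \zeta'=-\tfrac32\big[f(X-\tfrac q2)+f(X+\tfrac q2)\big].
\end{equation}
This system also makes sense for $\eta=0$. Take initial values $(I,\varphi,Y,\zeta)=(I_0,\varphi_0,b,\zeta_0)$ with $b\in n^\perp$, in a compact set on which $P(b\pm q/2)\ne0$.

Write $\langle\tau\rangle=1+|\tau|$. As long as $|I-I_0|\le\sqrt\eta$ and $|Y-b|\le\eta|\tau|$, we have $|X\pm q/2|\ge c\langle\tau\rangle$. Then $F$ and $\zeta'$ are $O(\langle\tau\rangle^{-2})$, so $I-I_0=O(\eta)$, $\zeta=O(1)$ and $Y-b=O(\eta^2|\tau|)$. For small $\eta$ these bounds therefore hold for all $\tau$. Since $q$ is bounded, the first derivatives of $\mathfrak aF$, $\mathfrak bF$ and $\zeta'$ with respect to $(I,\varphi,Y)$ are $O(\langle\tau\rangle^{-3})$.

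For a unit variation of the initial values, let
$$M(\tau)=\sup_{[0,\tau]}\Big(|\delta I|+|\delta\zeta|+\frac{|\delta\varphi|+|\delta Y|}{\langle\cdot\rangle}\Big).$$
The variational equations give $M(\tau)\le C+C\int_0^\tau\langle\cdot\rangle^{-2}M$ for $\tau>0$, and similarly for $\tau<0$. So $M$ is bounded. Consequently $I'/\eta$, $\zeta'$ and their derivatives with respect to the initial values are all $O(\langle\tau\rangle^{-2})$. By dominated convergence, $(I^\pm-I_0)/\eta$ and $\zeta^\pm$ are $C^1$ in the initial values, and they converge in $C^1$ as $\eta\to0$.

For $\eta=0$ the variables $I,\varphi,Y$ are constant, and
$$\int_\rr f(\tau n+Y)\,d\tau=g(Y):=\frac{2PY}{|PY|^2}.$$
Let $F_0=g(b-q/2)-g(b+q/2)$. Then $(I^+-I^-)/\eta\to\mathfrak aF_0$, and the map
\begin{equation}\label{datamap}
(I_0,\zeta_0,b,\varphi_0)\mapsto\Big(I^-,\ \zeta^-,\ P(\zeta^+-\zeta^-),\ \frac{h^+-h^-}\eta\Big)
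\end{equation}
converges in $C^1$ to
$$\Big(I_0,\ \ \zeta_0+\zeta_1(I_0,b,\varphi_0),\ \ -\tfrac32\big[g(b-\tfrac q2)+g(b+\tfrac q2)\big],\ \ \tfrac12\dot q\cdot F_0\Big),$$
where $\zeta_1$ is smooth. The third component vanishes identically on $\{b=0\}$, and its $b$-derivative there is invertible. On $\{b=0\}$ we have $F_0=-8Pq/|Pq|^2$, so the fourth component equals $-4\frac d{dt}\log|Pq|$. Thus the limit map takes the value $(I_0,0,0,0)$, with invertible differential, at $b=0$, $\zeta_0=-\zeta_1$ and the critical phase with $\sigma x>0$.

By the inverse function theorem, \eqref{datamap} has a locally unique $C^1$ inverse for small $\eta$, uniformly over $\mathcal K'$. This inverse converges in $C^1$ as $\eta\to0$. By \eqref{en}, prescribing the right side of \eqref{datamap} is locally equivalent to prescribing $(I^-,w^-,w^+)$. This gives the family and \eqref{euler}. Equivariance follows from local uniqueness.
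\end{proof}

We also need an exact formula for the angular momentum $L=q\wedge\dot q$.

\begin{lem}\label{ang}
For these solutions there are vectors $\beta^\pm\perp w^\pm$, depending equivariantly and in a $C^1$ way on the data, such that $L^+-L^-=\beta^-\wedge w^--\beta^+\wedge w^+$. In particular,
\begin{equation}\label{dJ}
J^+-J^-=(\beta^-_xw^-_z-w^-_x\beta^-_z)-(\beta^+_xw^+_z-w^+_x\beta^+_z).
\end{equation}
\end{lem}

\begin{proof}
The bivector $L+\frac43X\wedge\dot X$ is a first integral of \eqref{3b}. Hence $\frac43X\wedge\dot X$ has limits as $t\to\pm\infty$, and they are $C^1$ functions of the data. Since $X\wedge\dot X\wedge\dot X=0$, each limit can be written uniquely as $\beta^\pm\wedge w^\pm$ with $\beta^\pm\perp w^\pm$.
\end{proof}

\section{A hyperbolic cycle of flybys}

In this section all flybys have $w^-=w^+=Wn$, where $W=1/\eta$. By \eqref{en} they preserve $h$, and we work on the level $h=-\frac12$, where the semi-major axis is $1$.

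\begin{lem}\label{cycle}
There are $W\ge2$, $m\ge4$ and signs $\sigma_1,\dots,\sigma_m$ such that $G=S_{\sigma_m}\circ\dots\circ S_{\sigma_1}$ has a planar, non-circular fixed point $\gamma=(\xi_*,0,0)$ with the following properties.
\begin{enumerate}
\item[(i)] $G(\xi_*,\alpha,0)=(\xi_*,\alpha,0)$ for all small $\alpha$.
\item[(ii)] $DG(\gamma)(\xi,\alpha,J)=(A\xi,\ \alpha+BJ,\ J)$, where $B>0$ and $A$ has real eigenvalues $\Lambda,\Lambda'$ with $|\Lambda|>1>|\Lambda'|$.
\item[(iii)] Along the cycle starting at $\gamma$, some flyby, say the $i_0$-th, changes $\ell$.
\end{enumerate}
\end{lem}

\begin{proof}
{\it Step 1.} We compute $Y_\sigma$. On a planar orbit the eccentricity vector is
$$(E_x,E_y)=\tfrac12\ell(\dot y,-\dot x)-\frac q{|q|}=(\sqrt{1-p^2}\cos\psi,\ p),\qquad\text{and}\qquad\ell=\sqrt{2(1-p^2)}\sin\psi .$$
At the point where $\dot x=0$ and $\sigma x>0$, this gives $y/|x|=-p/\sqrt{1-p^2}$ and $x=\sqrt{1-p^2}\,(\sigma-\cos\psi)$. The change $\delta\dot x=-8/x$ produces $\delta E_x=4\ell y/x^2$ and $\delta E_y=4\ell/x$. Equivalently,
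\begin{equation}\label{Yin}
\delta\psi=4\sqrt2\,\frac p{1-p^2},\qquad\delta p=4\sqrt2\,\frac{\cos\psi+\sigma}{\sin\psi}.
\end{equation}
To first order in $(\alpha,J)$ we have $z=\alpha x+Jy/\ell$, hence $\alpha=(z\dot y-\dot zy)/\ell$. Since $\delta\dot z=-8z/x^2$, the linearization of $Y_\sigma$ in these variables is
\begin{equation}\label{Yout}
\delta J=0,\qquad\delta\alpha=\frac{8y^2}{x^2\ell^2}J=\frac{8p^2}{(1-p^2)\ell^2}J .
\end{equation}

{\it Step 2.} For a function $\kappa(t)$ with values in $(-1,1)$, consider the time-dependent field
$$\frac1{4\sqrt2}\Big(\frac{1+\kappa}2Y_++\frac{1-\kappa}2Y_-\Big).$$
On planar orbits it reads $\dot\psi=p/(1-p^2)$, $\dot p=(\cos\psi+\kappa)/\sin\psi$. For small $\epsilon>0$ set $\psi(t)=\frac\pi4+\epsilon\cos2t$, and define $p(t)$ and $\kappa(t)$ by these two equations. Then $|\kappa|<1$, the solution is $\pi$-periodic, and $\dot p=-4\epsilon\cos2t+O(\epsilon^3)$. Its variational equations are
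$$\delta\dot\psi=(1+O(\epsilon^2))\,\delta p,\qquad\delta\dot p=-(1+\dot p\cot\psi)\,\delta\psi=-\big(1-4\epsilon\cos2t+O(\epsilon^2)\big)\delta\psi .$$
By variation of constants, the monodromy matrix is
$$-\Big[\mathrm{Id}+4\epsilon\int_0^\pi\cos2t\begin{pmatrix}-\sin t\cos t&-\sin^2t\\ \cos^2t&\sin t\cos t\end{pmatrix}dt\Big]+O(\epsilon^2)
=-\begin{pmatrix}1&\pi\epsilon\\ \pi\epsilon&1\end{pmatrix}+O(\epsilon^2).$$
Its eigenvalues are $-(1\pm\pi\epsilon)+O(\epsilon^2)$. Fix $\epsilon$ so small that this matrix is a saddle. Along the periodic solution $\ell$ is not constant, and $p\not\equiv0$. By \eqref{Yout}, the time-$\pi$ map has $\partial\alpha/\partial J>0$.

{\it Step 3.} Let $\Delta t=4\sqrt2\eta$ and $m=\lfloor\pi/\Delta t\rfloor$. Choose the signs successively so that $|\Delta t\sum_{i\le k}\sigma_i-\int_0^{k\Delta t}\kappa|\le2\Delta t$ for all $k\le m$. As $\eta\to0$, the step functions formed by the $\sigma_i$ converge weakly to $\kappa$. By \eqref{euler}, the partial compositions of the $S_{\sigma_i}$ and their differentials form an Euler scheme for the field of Step 2 and its variational equations. They therefore converge uniformly to the flow of that field and to its differential.

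Planar orbits are invariant, by the symmetry $z\mapsto-z$. So for small $\eta$ the saddle persists as a planar fixed point $\gamma$ of $G$ near $(\psi,p)=(\frac\pi4+\epsilon,0)$, and (iii) holds. Equivariance gives (i). It also shows that $DG(\gamma)$ does not couple $\xi$ with $(\alpha,J)$, and that its blocks in $(\alpha,J)$ are scalar. By \eqref{dJ}, $G$ preserves $J$. Together with (i) and Step 2, this proves (ii).
\end{proof}

From now on $W$, $m$, the signs and $\gamma$ are fixed, and $\xi$ is measured from $\xi_*$. If $d=2$ we put $B=1$.

At the $i$-th flyby of the cycle, symmetry gives $\beta^\pm=\beta_i^\pm e$ for some real numbers $\beta_i^\pm$. By Lemma \ref{ang}, this flyby changes $\ell$ by $W(\beta_i^--\beta_i^+)$. Therefore
\begin{equation}\label{beta}
\sum_{i=1}^m(\beta_i^--\beta_i^+)=0,\qquad\beta_{i_0}^-\ne\beta_{i_0}^+ .
\end{equation}

\section{Capture and release of the binary}

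When the pair is unbound in the past, we write $c^-$ for the limit of $\dot q$ as $t\to-\infty$. Similarly we define $c^+$.

\begin{lem}\label{cap}
Let $\mathsf l$ be a line through $0$ in the $\xi$-plane. There are a point $D_*\in\rr^{3d}$, a closed ball $\mathcal U$ around $(D_*,0)$ in $\rr^{3d}\times\rr^{d-1}$, and a smooth map $\Gamma:\mathcal U\to\cO$ with $\Gamma(D_*,0)=\gamma$, such that the following hold.
\begin{enumerate}
\item[(i)] The map $\chi\mapsto\Gamma(D_*,\chi)$ has energy $-\frac12$. The image of its differential at $0$ is
$$\{(\xi,\alpha,J):\ \xi\in\rr\xi_0,\ \alpha=\kappa_0J\}$$
for some $\xi_0\notin\mathsf l$ and $\kappa_0\in\rr$.
\item[(ii)] For small $\eta>0$ there is a continuous family of collision-free solutions of \eqref{3b}, parametrized by $(D,\chi)\in\mathcal U$, which are hyperbolic in the past and in which the pair is bound in the future. Uniformly on $\mathcal U$, as $\eta\to0$,
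$$\big(c^-,\ w^--n/\eta,\ P(w^+-w^-),\ h^+\big)\to D,\qquad I^+\to\Gamma(D,\chi).$$
\end{enumerate}
\end{lem}

\begin{proof}
{\it Step 1.} We choose a point of $\gamma$. At a point $(q,\dot q)$ of $\gamma$, consider the variation $\delta q=(-y,x,0)$, $\delta\dot q=0$. It preserves $h$, and $\delta\ell=-q\cdot\dot q$. At an apse it has $\delta\ell=0$ but changes the eccentricity vector. Elsewhere it has $\delta\ell\ne0$. So the induced vector $\delta\xi$ never vanishes, and its direction is continuous and non-constant along $\gamma$. We can therefore fix a point $(q_*,v_*)$ of $\gamma$ at which $\delta\xi\notin\mathsf l$, $x\neq0$ and $\dot x\ne0$.

{\it Step 2.} We construct $\Gamma$. Let $\lambda$ have the sign of $q_*\cdot e$, with $|\lambda|$ large. Consider
$$(q,v,k,\zeta)\in\rr^d\times\rr^d\times n^\perp\times\rr^d\quad\text{near}\quad(q_*,\ v_*-\lambda e,\ \lambda e,\ 0).$$
The state $(q,v)$ lies on a Kepler hyperbola. Its incoming velocity $c=c(q,v)$ is determined by
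\begin{equation}\label{hj}
v=c+\frac12\Big(|c|-\sqrt{|c|^2+\frac8{|q|-\hat c\cdot q}}\Big)(\hat q-\hat c),
\end{equation}
where hats denote unit vectors. Indeed, for fixed $c$ the right side is a gradient field in $q$ satisfying $|v|^2=|c|^2+4/|q|$. Its integral curves are thus Kepler orbits, and along them $|q|-\hat c\cdot q\to\infty$ and $v\to c$ as $t\to-\infty$. Set
$$D=\big(c(q,v),\ \zeta,\ -\tfrac32k,\ h(q,v+k)\big),\qquad\Gamma=\text{the orbit through }(q,v+k).$$
Note that $4h(q,v+k)=|c|^2+2k\cdot v+|k|^2$.

As $|\lambda|\to\infty$, the vector $\hat c$ tends to $-\operatorname{sign}(\lambda)e$, and $|q|-\hat c\cdot q$ stays bounded away from $0$. By \eqref{hj}, the function $|c|(v-c)$ of $q$ then converges in $C^1$, and its $\hat c$-component tends to $2/|q|$. Hence, for large $|\lambda|$, the map $D$ is a submersion at the base point. The tangent space of its fibre tends to $\{\delta q\perp q_*,\ \delta v=0\}$.

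This limit space is the sum of the direction of Step 1 and the directions $\delta q=(0,0,\delta z)$. On the latter, $\delta J=-\dot x\,\delta z$ is injective. For every $\lambda$, the tangent space is invariant under the orthogonal maps of the $z$-space. So (i) holds for large $|\lambda|$. Fix such a $\lambda$, let $D_*$ be the value of $D$ at the base point, and complete $D$ to local coordinates $(D,\chi)$.

{\it Step 3.} We prove (ii). Let $b=2k/|k|^2$, so that $g(b)=k$, and let $k_-=\int_{-\infty}^0f(b+\tau n)\,d\tau$. Start \eqref{3b} from
$$q(0)=q,\qquad\dot q(0)=v+k_-,\qquad X(0)=\tfrac q2+\eta b,\qquad\dot X(0)=n/\eta+\zeta-\tfrac32k_- .$$
Fix a large $M$. As long as $|\dot q|+|\dot X-n/\eta|\le M$, we have for small $\eta$
$$X-\tfrac q2=\eta b+\frac t\eta n+O(M|t|),\qquad|X+\tfrac q2|\ge c\Big(1+\frac{|t|}\eta\Big).$$
The second bound uses $Pq(0)\ne0$. Thus the integral of $|f(X+q/2)|$ is $O(\eta)$, and so is the integral of $|f(X-q/2)|$ over $|t|\ge\eta$.

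On $|t|\le\eta$ we substitute $t=\eta^2\tau$. By dominated convergence, the integrals of $f(X-q/2)$ over $[-\eta,0]$ and $[0,\eta]$ tend to $k_-$ and $k-k_-$, and the integral of its norm is bounded independently of $M$. So $(q,\dot q,\dot X-n/\eta)$ tends to $(q,v,\zeta)$ at $t=-\eta$, and to $(q,v+k,\zeta-\frac32k)$ at $t=\eta$.

For $|t|\ge\eta$, the pair follows the Kepler equation perturbed by a force whose norm has integral $O(\eta)$. In the future, \eqref{gauss} shows that $I$ changes by $O(\eta)$. In the past, the pair follows the hyperbola up to a large fixed time, and then escapes with nearly constant velocity. So the bound by $M$ is never reached if $M$ is large enough, and (ii) follows.
\end{proof}

The proof does not use the orientation of $\gamma$. Applying it to the reversed orbit and reversing time gives a family of \emph{releases}. It has the same properties, with past and future exchanged.

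\section{An ordering of the visitors}

We use the Steinitz lemma in the form given in \cite{gs80}: \emph{finitely many vectors $v_i\in\rr^l$ with $|v_i|\le R$ and mean $\bar v$ can be ordered so that $|\sum_{i\le k}(v_i-\bar v)|\le2lR$ for all $k$.}

By \eqref{VE}, a visitor of type $(a^-,a^+)$ adds $\frac12(a^--a^+,\ |a^-|^2-|a^+|^2)$ to $Z=(V,\cE)$. We want $Z$ to follow the curve
$$Z(s):=\big(-Wsn,\ (W^2-\tfrac12)s^2\big).$$
In units of scale $s$, the value $Z(s)$ describes a pair of internal energy $-\frac12$, relative to which a body at rest has velocity $Wn$.

A \emph{block} is a list of $m$ visitors. Denote their types by $(a_{(i)}^-,a_{(i)}^+)$, and the successive values of $V$ by $V_{(0)},\dots,V_{(m)}$. The \emph{torque} of the block is
\begin{equation}\label{torque}
\ft:=\sum_{i=1}^mP\big[\beta_i^-(a_{(i)}^--V_{(i-1)})-\beta_i^+(a_{(i)}^+-V_{(i)})\big].
\end{equation}
By \eqref{beta}, $\ft$ does not depend on $V_{(0)}$. It is a linear function of the vectors $Pa_{(i)}^\pm$, and it vanishes when these are all equal. Let $a_*=-e/(\beta_{i_0}^--\beta_{i_0}^+)$. The block with type $(a_*,a_*)$ in position $i_0$ and type $(0,0)$ elsewhere has $\ft=-e$.

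\begin{lem}\label{order}
Given $\mu$ and $\ez'>0$, there are $\theta,\delta\in(0,1)$ and a finite family $\mathcal B$ of balls such that the following holds for every large $s_0$ and all $N\ge N_0(s_0)$. Assume \eqref{hyp}, and remove at most $m+3$ bodies so that $mK$ bodies remain. Let $Z^{(0)},Z^{(K)}$ lie within $\delta$ of $Z(s_0)$, and suppose that $Z^{(K)}-Z^{(0)}$ is the sum of the increments of the remaining bodies.

Then these bodies can be arranged in blocks numbered $0,\dots,K-1$, and one can choose scales $s_k\in[s_0,2N^{1/3}]$ with $s_K=s_0$ and $|s_{k+1}^2-s_k^2|\le1$, such that:
\begin{enumerate}
\item[(i)] all velocities in block $k$ have norm at most $s_k^{1/3}$, and the value $Z^{(k)}$ of $Z$ before block $k$ satisfies $|Z^{(k)}-Z(s_k)|\le s_k^{1/3}$;
\item[(ii)] the torque of block $k$ is $\ft_k=-\theta e+\mathfrak r_k+\fc_{k+1}-\fc_k$, where $|\mathfrak r_k|\le\ez'\theta$, $|\fc_k|\le s_k^{1/3}$ and $\fc_0=\fc_K=0$.
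\end{enumerate}
\end{lem}

\begin{proof}
The implicit constants below depend only on $d$ and the cycle of Lemma \ref{cycle}. Choose $\delta_1$ small compared with $\ez'$. Put in $\mathcal B$ the balls of radius $\delta_1$ about $(a_*,a_*)$ and $(0,0)$, and choose $\theta$ so that both have $\mu$-measure greater than $8\theta$. Then choose $\delta$ small compared with $\ez'\theta$. Add to $\mathcal B$ finitely many balls of diameter $\delta$ covering the types whose velocities have norm at most $W+|a_*|$.

Let $K_0=\lfloor N^{2/3}\rfloor$. Set $s_k^2=s_{K-k}^2=s_0^2+k$ for $k\le K_0$, and $s_k=s_{K_0}$ for the indices in between.

{\it Step 1: the first $K_0$ blocks.} Suppose that $Z^{(k)}=(V,\cE)$ is within $O(\delta)$ of $Z(s_k)$. Consider the ideal block with type $(\theta a_*,\theta a_*)$ in position $i_0$, types $(a,0)$, $(\lambda n,0)$, $(-\lambda n,0)$ in three other positions, and type $(0,0)$ elsewhere. Here
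$$a=2(-Ws_{k+1}n-V),\qquad\lambda^2=(W^2-\tfrac12)s_{k+1}^2-\cE-\tfrac12|a|^2 .$$
We have $a=O(\delta+1/s_0)$ and $Pa=O(\delta)$, and $\lambda^2$ is close to $W^2-\frac12$. This block leads exactly to $Z(s_{k+1})$, and its torque is $-\theta e+O(\delta)$.

Replace each ideal type by an unused body whose type is within $\delta$ of it. This is possible by \eqref{hyp}, since $K_0=o(N)$. Then $Z^{(k+1)}=Z(s_{k+1})+O(\delta)$, with a constant independent of the previous error, so the induction continues. For large $s_0$, (i) and (ii) hold with $\fc_k=0$.

{\it Step 2: the last $K_0$ blocks.} We build them backwards from $Z^{(K)}$ in the same way, using the types $(0,a)$ and $(0,\pm\lambda n)$.

{\it Step 3: the other $K_1=K-2K_0$ blocks.} The total increment of $Z$ over the bodies still unused is $O(1)$. From the two $\delta_1$-balls, form $\lfloor\theta K_1\rfloor$ blocks with a type near $(a_*,a_*)$ in position $i_0$ and types near $(0,0)$ elsewhere. Each has torque $-e+O(\delta_1)$ and changes $V$ by $O(\delta_1)$. The bodies left over therefore satisfy
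$$\sum(a^--a^+)=O(\theta\delta_1K_1+1).$$
Order their types by the Steinitz lemma, and cut the list into $m$ classes of equal size. The sums of the types over the classes agree up to $O(N^{1/20})$. Form blocks by placing the members of the $i$-th class in position $i$. The torque is linear and vanishes when all velocities are equal, so the torques of these blocks add up to $O(\theta\delta_1K_1+N^{1/20})$.

The mean torque of all $K_1$ blocks is thus $\bar\ft=-\theta e+O(\theta\delta_1)+o(1)$ as $N\to\infty$, and $|\bar\ft+\theta e|\le\ez'\theta$ for large $N$. Finally, order these blocks by the Steinitz lemma applied to the vectors (increment of $Z$, torque), which have norm $O(N^{1/10})$. Then $Z^{(k)}=Z(s_{K_0})+O(N^{1/10})$. The sums $\fc_k=\sum_{K_0\le l<k}(\ft_l-\bar\ft)$ are $O(N^{1/10})$, and they vanish for $k=K_0$ and $k=K-K_0$. Since $s_{K_0}^{1/3}\sim N^{1/9}$, this proves (i) and (ii).
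\end{proof}

\section{From chains of encounters to $N$-body motions}

Fix $N$ and a labelling of the bodies. For $3\le j\le N$, let $\Sigma_j$ be one of the families of Lemmas \ref{fly} and \ref{cap}, rescaled and restricted to a ball in its $(4d-1)$-dimensional parameter space. We require $\Sigma_3$ to consist of captures, $\Sigma_N$ of releases, and the others of flybys. The \emph{chain equations} on $\prod_j\Sigma_j$ are
\begin{gather}
w_j^-=a_j^--V_{j-1},\quad w_j^+=a_j^+-V_j\quad(3\le j\le N),\qquad c^-=a_2^--a_1^-,\qquad\frac{c^+}{|c^+|}=\frac{a_2^+-a_1^+}{|a_2^+-a_1^+|},\label{ch1}\\
I_j^+=I_{j+1}^-\quad(3\le j<N).\label{ch2}
\end{gather}
There are $(N-2)(4d-1)$ equations and as many unknowns.

\begin{lem}\label{glue}
Let the data satisfy \eqref{cons} and be in general position. If the chain equations are stably solvable, then there are infinitely many bi-hyperbolic motions from $a^-$ to $a^+$.
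\end{lem}

\begin{proof}
{\it Step 1: a skeleton.} Given $t_3,\dots,t_{N-1}>0$, define points of $\rr\times\rr^d$ by $Q_3=0$ and $Q_{j+1}=Q_j+t_j(1,V_j)$. The segments $[Q_j,Q_{j+1}]$ form the world line of the bound pair. Attach to $Q_j$ a past ray with velocity $a_j^-$ and a future ray with velocity $a_j^+$. Attach also past rays with velocities $a_1^-,a_2^-$ to $Q_3$, and future rays with velocities $a_1^+,a_2^+$ to $Q_N$.

We claim that, for generic $t_j$, these rays and segments meet only at common vertices. Those with a common vertex have different velocities. If rays from $Q_j$ and $Q_k$, $j<k$, with velocities $u,u'$ meet, then
$$\sum_{j\le i<k}t_i(1,V_i)\in\operatorname{span}\{(1,u),(1,u')\}.$$
By general position this is a proper linear condition on the $t_i$. The same argument, with $V_k$ in place of $u'$, applies to a ray and a non-adjacent segment $[Q_k,Q_{k+1}]$. This proves the claim, and we fix such $t_j$.

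By \eqref{en}, at every zero of the chain equations the orbit $I_j^+$ has energy $\cE_j-|V_j|^2$. Write $t_j$ as $2\lambda_j$ times the corresponding period.

{\it Step 2: pieces of solutions.} Let $T$ be large. For each $j$, take an initial state of \eqref{newton} as follows. The bodies $1,2,j$ have the relative initial state of an element of $\Sigma_j$, and their centre of mass has position $Ty_j$ and velocity $U_j$. Each other body $l$ has position $Ty_{jl}$ and velocity $U_{jl}$. This makes $2dN-1$ parameters for each $j$. We restrict them to a small compact neighbourhood of the values given by the skeleton at $Q_j$ and by the compact set of zeros of the chain equations.

Since $\Sigma_j$ is a ball, the phase of the bound pair lifts continuously to $\rr$. Follow the solution forward until this phase equals $2\pi\lfloor\lambda_jT\rfloor$, or up to $+\infty$ if $j=N$. Follow it backward until the phase equals $-2\pi\lfloor\lambda_{j-1}T\rfloor$, or down to $-\infty$ if $j=3$. We call the single bodies and the bound pair \emph{clusters}. At a finite end we record $I$, the velocities of the $N-1$ clusters, and their positions divided by $T$. These $2dN-1$ quantities determine the state. At an infinite end we record the asymptotic velocities.

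We claim that, for large $T$, the pieces are collision-free and the recorded quantities are continuous, and that they converge uniformly as $T\to\infty$. In the forward direction, the limit is described as follows. The orbit of the pair is $I_j^+$. The clusters coming from the triple leave $y_j$ with the asymptotic velocities of the three-body solution. The other bodies keep the velocities $U_{jl}$. All clusters move freely for $\lambda_j$ periods of $I_j^+$. The backward direction is analogous.

To see this, fix a large $t_0$. On $[0,t_0]$, the forces involving the other bodies are $O(T^{-2})$, so the triple converges to the three-body solution. At time $t_0$, the orbit of the pair is close to $I_j^+$, and both $X/t_0$ and $\dot X$ are close to $w_j^+$. For $j=N$, the vectors $q/t_0$ and $\dot q$ are close to $c^+$ instead.

For $t\ge t_0$, as long as $I$ and the cluster velocities stay close to their limit values, Step 1 shows that all distances between clusters are at least $ct$. The accelerations of the clusters, $\dot I$ and $\dot\varphi-\omega(I)$ are then $O(t^{-2})$, with constants independent of $t_0$ and $T$. Their integrals over $t\ge t_0$ are $O(1/t_0)$. So the estimates persist along the whole piece, and the convergence follows on letting $T\to\infty$ and then $t_0\to\infty$. Continuity holds because $\dot\varphi>0$ at the finite ends and the accelerations are uniformly integrable at the infinite ends.

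{\it Step 3: matching.} We impose the following equations:
\begin{itemize}
\item the records at the end of piece $j$ and at the beginning of piece $j+1$ agree, and $y_3=0$;
\item all incoming velocities, the outgoing velocities of the visitors, and the direction of the outgoing relative velocity of the pair are those of the data.
\end{itemize}
Their number is $(N-3)(2dN-1)+d+dN+d(N-2)+(d-1)=(N-2)(2dN-1)$, which is the number of unknowns.

Consider the limit system. The incoming velocity of the centre of mass of the pair, and the matching of its velocities, determine $U_3,\dots,U_N$ one after another. The matching of the visitors' velocities identifies $U_{jl}$ with the incoming velocity of $l$ at its own encounter if $j<l$, and with the outgoing one if $j>l$. The matching of positions determines $y_4,\dots,y_N$ successively, and then all $y_{jl}$. After these eliminations there remain \eqref{ch2} and an invertible triangular linear combination of the equations \eqref{ch1}.

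So the limit system is stably solvable, and the true system has a zero for every large $T$. As \eqref{newton} is autonomous, the pieces join to a collision-free solution on $\rr$. Its remaining asymptotic data, namely the outgoing centre-of-mass velocity and relative speed of the pair, are correct by \eqref{cons} and the conservation laws. The minimum over time of the diameter of the configuration tends to infinity with $T$. Hence infinitely many of these solutions are distinct.
\end{proof}

\section{Proofs of Theorems \ref{dthm} and \ref{mthm}}

\begin{proof}[Proof of Theorem \ref{dthm}]
Let $E^u,E^s$ be unit eigenvectors of $A$ for $\Lambda,\Lambda'$. Take the captures of Lemma \ref{cap} with $\mathsf l=\rr E^s$, and the releases with $\mathsf l=\rr E^u$. Below, $C$ and the constants in $O(\cdot)$ depend only on these choices and on the cycle. The other constants are chosen in the order
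$$\ez,\quad\rho,\quad(\theta,\delta),\quad s_0,\quad\delta',\quad\eta',\quad\delta'',\quad N .$$
The symbol $o(\cdot)$ refers to $s_0\to\infty$ with $\ez,\rho,\theta,\delta$ fixed, uniformly in $N$ and $k$.

Given $\ez$, Lemma \ref{cycle} allows us to choose $\rho\in(0,\frac14)$ so that
\begin{equation}\label{lin}
|G(\xi,\alpha,J)-(A\xi,\alpha+BJ,J)|\le\ez(|\xi|+|J|)\quad\text{whenever }|\xi|,|\alpha|,|J|\le2\rho .
\end{equation}
Let $\theta,\delta$ be given by Lemma \ref{order} with $\ez'=\ez\rho$.

\medskip
\noindent{\it Step 1: the labelling.} Choose $0\le r<m$ so that $m$ divides $N-4-r$. In units of scale $s_0$, consider the following ideal encounters, where Lemmas \ref{fly} and \ref{cap} are applied with a small parameter $\eta'$:
\begin{itemize}
\item a capture with $(c^-,w^--n/\eta',P(w^+-w^-),h^+)=D_*$, after which $V=-Wn$;
\item $r$ flybys with $w^\pm=n/\eta'$, which do not change $Z$;
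\item the corresponding release, before which $V=-Wn$.
\end{itemize}
Together with \eqref{en}, these conditions determine ideal types for the two bodies of the pair and for $r+2$ visitors. Only finitely many types occur as $r$ varies. Add to $\mathcal B$ the balls of radius $\delta''$ about them, and choose $r+4$ bodies accordingly.

For small $\delta''$, the value of $Z$ after the $r$ flybys and its value before the release are within $\delta$ of $Z(s_0)$. For the latter we use \eqref{cons}. Arrange the other bodies by Lemma \ref{order}. To the $i$-th visitor of block $k$ we assign the flybys defining $S_{\sigma_i}$, in units of scale $s_k$.

By \eqref{en}, a diffeomorphism of the target turns the chain equations into the following system. Each flyby has prescribed $(h^-,w^-,w^+)$. The capture has prescribed $(c^-,w^-,Pw^+,h^+)$, and the release has the time-reversed quantities prescribed. Consecutive encounters have matching shapes.

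A flyby is parametrized by $(I^-,w^-,w^+)$, so all flyby unknowns can be eliminated in terms of the shapes between blocks. The remaining unknowns are these shapes, indexed by $k=0,\dots,K$ and written in units of scale $s_k$, and the parameters $(D,\chi)$ of the capture and $(D',\chi')$ of the release.

\medskip
\noindent{\it Step 2: the effect of one block.} Let $\nu_k=(B\theta/s_k)^{1/2}$, and write $s=s_k$, $\nu=\nu_k$. By Lemma \ref{order}(i), in units of scale $s$ all flybys of block $k$ have
\begin{equation}\label{small}
h^-=-\tfrac12+O(s^{-2/3}),\qquad w^\pm=Wn+O(s^{-2/3}).
\end{equation}
Suppose that the shape before the block satisfies $|\alpha|\le\rho$ and $|\xi|+|J|\le C\rho\nu$. Let $(\hat\xi,\hat\alpha,\hat J)$ be the shape after it. Passing from scale $s_k$ to scale $s_{k+1}$ only multiplies $J$ by $1+O(s^{-2})$. The flyby maps are $C^1$ and $s^{-2/3}=o(\nu)$. So \eqref{lin} and \eqref{small} give
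\begin{equation}\label{xa}
\hat\xi=A\xi+O(\ez\rho\nu)+o(\nu),\qquad\hat\alpha=\alpha+BJ+O(\ez\rho\nu)+o(\nu).
\end{equation}

For $J$ we need more precision. The block is within $O(s^{-1/2})$ of the cycle rotated by $\alpha$. Hence $\beta^\pm=\beta_i^\pm e_\alpha+O(s^{-1/2})$ at its $i$-th flyby. The formula \eqref{dJ} involves only the components $Pw^\pm=O(s^{-2/3})$. Put $\Pi_\alpha(a)=\sqrt{1-|\alpha|^2}\,a_z-a_x\alpha$. Summing \eqref{dJ} over the block and using \eqref{torque}, we obtain
$$\hat J=J+s^{-1}\Pi_\alpha(\ft_k)+O(s^{-7/6}).$$
At the index $k$, introduce the variable
$$\tilde J=J-s_k^{-1}\Pi_\alpha(\fc_k)=J+O(s^{-2/3}),$$
and let $\tilde J^{\rm new}$ be its value at the index $k+1$ after the block. We have $\hat\alpha-\alpha=O(s^{-1/2})$ and $\Pi_\alpha(-\theta e)=\theta\alpha$. So Lemma \ref{order}(ii) yields
\begin{equation}\label{Jt}
B\tilde J^{\rm new}=B\tilde J+\nu^2\alpha+O(\ez\rho\nu^2)+o(\nu^2).
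\end{equation}

Now introduce, at the index $k$, coordinates $u=(u^\parallel,u^\perp)$ and $v=(v^\parallel,v^\perp)$ in $\rr\times\rr^{d-2}$ by
$$\xi=\rho\nu_k(u^\parallel E^u+v^\parallel E^s),\qquad\alpha=\frac\rho2(u^\perp+v^\perp),\qquad B\tilde J=\frac{\rho\nu_k}2(u^\perp-v^\perp).$$
We use the norm given by the maximum of the norms of the components. On the unit ball, \eqref{xa} and \eqref{Jt} apply, and $\nu_{k+1}/\nu_k=1+O(s^{-2})$. The matching equations for block $k$ therefore say that
\begin{equation}\label{steps}
u^\parallel_{k+1}-\Lambda u_k^\parallel,\qquad v^\parallel_{k+1}-\Lambda'v_k^\parallel,\qquad\frac{u^\perp_{k+1}-(1+\nu_k)u_k^\perp}{\nu_k},\qquad\frac{v^\perp_{k+1}-(1-\nu_k)v_k^\perp}{\nu_k}
\end{equation}
are equal to continuous functions of $(u_k,v_k)$ of norm at most $C\ez+o(1)$.

\medskip
\noindent{\it Step 3: the two ends.} Recall that $\fc_0=\fc_K=0$ and $\nu_K=\nu_0$. By Lemma \ref{cap}(i), we can rescale $\chi$ linearly, by a factor of order $\rho\nu_0$, so that $\Gamma(D_*,\chi)$ has coordinates $(u,v)=(\chi,C_0\chi)+o(1)$ for $|\chi|\le1$. Here $C_0=\operatorname{diag}(\kappa_1,-\mathrm{Id})$ and $\xi_0$ is parallel to $E^u+\kappa_1E^s$. In the same way, the release gives $(u,v)=(C_1\chi',\chi')+o(1)$ with a fixed matrix $C_1$.

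Once $s_0$ is fixed, restrict $D$ and $D'$ to balls of radius $\delta'$ about their base values. Take $\delta'$ small, then $\eta'$ small, and then $\delta''$ small. By Lemma \ref{cap}(ii), the equations prescribing the velocities and energies of the capture and the release take the form
\begin{equation}\label{Deq}
D-D_*=\text{error},\qquad D'-D'_*=\text{error},
\end{equation}
with continuous errors of norm at most $\delta'/2$. By \eqref{euler}, the $r$ extra flybys change the shape as little as we wish. So the matching equations at the two ends say that
\begin{equation}\label{ends}
u_0-\chi,\qquad v_0-C_0\chi,\qquad u_K-C_1\chi',\qquad v_K-\chi'
\end{equation}
are equal to continuous functions of norm at most $\ez+o(1)$.

\medskip
\noindent{\it Step 4: the degree.} Let $\mathcal L$ be the linear map sending $(\chi,\chi',(u_k,v_k)_{0\le k\le K})$ to the expressions \eqref{steps} and \eqref{ends}. Its source and target have the same dimension. We claim that, for large $N$,
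\begin{equation}\label{inv}
\|\mathcal L^{-1}\|\le C_*
\end{equation}
in the maximum norms, where $C_*$ depends only on $A,C_0,C_1$.

Suppose that all the expressions have norm at most $1$. We solve the recursions \eqref{steps} backwards for $u$ and forwards for $v$. For instance, $|u_k^\perp|\le(|u_{k+1}^\perp|+\nu_k)/(1+\nu_k)$. This gives
$$|u_k|\le|u_K|+C,\qquad|v_k|\le|v_0|+C,\qquad|u_0|\le\vartheta|u_K|+C,\qquad|v_K|\le\vartheta|v_0|+C,$$
where
$$\vartheta=\max\Big\{|\Lambda|^{-K},\ |\Lambda'|^K,\ \prod_k(1+\nu_k)^{-1}\Big\}.$$
Since $s_k\le2N^{1/3}$ and $K\sim N/m$, we have $\sum_k\nu_k\to\infty$, so $\vartheta\to0$ as $N\to\infty$. By \eqref{ends}, $|v_0|\le C(|u_0|+1)$ and $|u_K|\le C(|v_K|+1)$. For small $\vartheta$, these inequalities bound all the unknowns by a constant. This proves \eqref{inv}.

Now fix $\ez$ so small, and then $s_0$ so large, that all the error terms in \eqref{steps} and \eqref{ends} are at most $1/(2C_*)$. Multiply these error terms, and those in \eqref{Deq}, by a parameter in $[0,1]$. Work on the product of the unit ball in $(\chi,\chi',(u_k,v_k))$ with the two $\delta'$-balls. By \eqref{inv} and \eqref{Deq}, every zero of this homotopy lies in the product of the balls of half the radius. So the degree of our system equals that of an invertible affine map with a zero at the centre, namely $\pm1$.

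The chain equations are thus stably solvable, and Lemma \ref{glue} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mthm}]
By scaling we may assume that $2H=dN$. A uniform point of $\mathbb S_N$ can be written as
$$a_i=\lambda(g_i-\bar g),\qquad\lambda=\Big(\frac{dN}{\sum_i|g_i-\bar g|^2}\Big)^{1/2},$$
where $g_1,\dots,g_N$ are independent standard Gaussian vectors in $\rr^d$ with average $\bar g$. Apply Theorem \ref{dthm} with $\mu$ the standard Gaussian measure on $\rr^{2d}$, and take independent samples for $a^-$ and $a^+$.

Except with probability $\exp(-cN^{1/10})$, all $|g_i^\pm|$ are at most $\frac14N^{1/20}$. For each $\mathsf B\in\mathcal B$, choose a smaller concentric ball of measure at least $\frac34\mu(\mathsf B)$. Except with probability $e^{-cN}$, each of these smaller balls contains at least $\frac12\mu(\mathsf B)N$ of the points $(g_i^-,g_i^+)$, and $|\bar g^\pm|$ and $|\lambda^\pm-1|$ are below any fixed positive number. On the intersection of these events, \eqref{hyp} holds. General position holds almost surely by Lemma \ref{gp}, and the theorem follows.
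\end{proof}

\appendix
\section{General position}

\begin{lem}\label{gp}
For $N\ge4$, almost every point of $\mathbb S_N\times\mathbb S_N$ is in general position.
\end{lem}

\begin{proof}
Regard $u,u',V_j$ as linear forms in the $2N$ symbols $a_i^\pm$, and let $R=\sum_ia_i^--\sum_ia_i^+$. We first show that each triple in the definition is affinely independent modulo $R$.

For $3\le j<N$ and every $\kappa\in\rr$, the form $V_j-\kappa R$ involves at least four symbols. So $V_j$ cannot occur in a relation with $u$ and $u'$. Also, $u-u'$ is not a multiple of $R$. This settles the triples $(u,u',V_j)$.

Next suppose that $\lambda V_j+\lambda'V_k-\kappa R=(\lambda+\lambda')u$. On the left, $a_1^+$ and $a_2^+$ both have coefficient $\kappa$, while $a_1^-$ and $a_2^-$ both have coefficient $\frac12(\lambda+\lambda')-\kappa$. The right side involves at most one symbol, so $\kappa=\lambda+\lambda'=0$. Since $V_j\ne V_k$ as forms, $\lambda=\lambda'=0$.

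Let $E=\{a:\sum_ia_i=0\}$. The two differences formed from a triple are invariant under a common translation of all velocities. They are therefore linearly independent forms on $E\times E$. If the triple is collinear, then the $2\times2$ determinant of the first two coordinates of these differences vanishes. This determinant is a quadratic form of rank $4$ on $E\times E$.

If it vanished on all of $\mathbb S_N\times\mathbb S_N$, it would vanish on the cone $|a^-|=|a^+|$. It would then be a multiple of $|a^-|^2-|a^+|^2$, which has rank $2d(N-1)>4$. So it is a nonzero analytic function on the connected manifold $\mathbb S_N\times\mathbb S_N$, and its zero set is null. There are finitely many labellings and triples, and the lemma follows.
\end{proof}

\end{document}
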